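\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\ltw}{ltw}
\DeclareMathOperator{\rtw}{rtw}
\DeclareMathOperator{\lpw}{lpw}
\DeclareMathOperator{\rpw}{rpw}
\DeclareMathOperator{\dist}{dist}
\newcommand{\N}{\mathbb{N}}
\newcommand{\QQ}{\mathcal{Q}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}

\title{Layered Treewidth and Row Treewidth\\ are Hard to Approximate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph has \emph{row treewidth} at most $k$ if it is contained in the strong product of a path and a graph of treewidth at most $k$. This parameter and its relaxation, \emph{layered treewidth}, are the basis of graph product structure theory. Computing row treewidth exactly is known to be NP-hard. This leaves open the existence of the kind of algorithm that most applications need: one that finds a decomposition whose width is bounded by some function of the optimum. We show that neither parameter has such an algorithm, unless $\mathrm{P}=\mathrm{NP}$. For every fixed $k$, it is NP-hard to distinguish subcubic graphs for which both parameters are at most $1$ from those for which both exceed $k$. On general graphs, the gap for row treewidth persists even if a layered tree-decomposition of width $1$ is part of the input. We obtain a similar result for layered pathwidth and row pathwidth.
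\end{abstract}

\section{Introduction}

Treewidth owes much of its usefulness to two facts. For fixed $k$, a tree-decomposition of width $k$ can be found efficiently whenever one exists~\cite{Bodlaender96}, and large treewidth is always certified by a large grid minor~\cite{RS86}. For other width parameters one often settles for a decomposition whose width is bounded by a function of the optimum. The algorithm of Oum and Seymour~\cite{OS06} for clique-width is a standard example.

Layered treewidth~\cite{DMW17,Shahrokhi13} and row treewidth~\cite{DJMMUW20,BDJMW22} extend treewidth methods to graphs with large grid minors; the definitions are in Section~\ref{Definitions}. On planar graphs they are at most $3$ and $6$ respectively~\cite{DMW17,UWY22}. Bounds on row treewidth have led to queue layouts~\cite{DJMMUW20}, nonrepetitive colourings~\cite{DEJWW20} and adjacency labelling schemes~\cite{DEGJMM21}. These constructions start from an embedding of the graph in a product $H\boxtimes P$, and any constant bound on the treewidth of $H$ will do. For planar graphs, such an embedding can be computed in linear time~\cite{BMO22}.

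For general graphs the following is known. Bannister et al.~\cite{BDDEW19} proved that recognising layered pathwidth $1$ is NP-complete. Biedl, Eppstein and Ueckerdt~\cite{BEU23} proved that recognising row treewidth $1$, or row pathwidth $1$, is NP-hard. They also showed, by adding a dominant vertex, that a constant-factor approximation for any of these parameters, or for layered treewidth, would give one for treewidth or pathwidth. Bonnet~\cite{Bonnet26} recently excluded the latter, assuming only $\mathrm{P}\neq\mathrm{NP}$. However, hardness inherited from treewidth needs instances whose optimum is unbounded. So the following question has remained open: given a graph of bounded row treewidth or bounded layered treewidth, can one find a decomposition of \emph{some} bounded width in polynomial time? Our main result says that one cannot, unless $\mathrm{P}=\mathrm{NP}$.

\begin{thm}\label{main}
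For each $k\in\N$, it is NP-hard to distinguish graphs whose layered treewidth and row treewidth are both at most $1$ from graphs whose layered treewidth and row treewidth are both greater than $k$. This holds even for bipartite graphs with maximum degree at most $3$.
\end{thm}

The proof, in Section~\ref{Hardness}, adapts the method by which Bose, Dujmovi\'c, Javarsineh, Morin and Wood~\cite{BDJMW22} separated the two parameters. They subdivide edges so that the vertices of each bag can be sent to distinct layers according to a colouring. They also use many parallel paths, in a graph of small radius, to build an obstruction that survives the subdivision. We give all subdivided edges the same length, so that the graph can be built without knowing the colouring. Finding a good layering then amounts to finding a colouring.

Section~\ref{Consequences} draws consequences for algorithms and obstructions, and widens the gap to $(\log |V(G)|)^{1-\varepsilon}$ under a stronger complexity assumption. Section~\ref{Given} shows that row treewidth stays hard when layered treewidth is known.

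\begin{thm}\label{given}
For each $k\in\N$, it is NP-hard to distinguish graphs with row treewidth at most $1$ from graphs with row treewidth greater than $k$, even if the input includes a layered tree-decomposition of width $1$.
\end{thm}

The construction for Theorem~\ref{main} also handles the pathwidth variants.

\begin{thm}\label{path}
For each $k\geq 3$, it is NP-hard to distinguish graphs with layered pathwidth at most $2$ and row pathwidth at most $3$ from graphs whose layered treewidth and row treewidth are both greater than $k$.
\end{thm}

The constant $2$ is best possible unless $\mathrm{P}=\mathrm{NP}$. Graphs of layered pathwidth $1$ are planar~\cite{BDDEW19}, so a planarity test distinguishes them from graphs of layered treewidth greater than $3$.

\section{Definitions}
\label{Definitions}

Graphs are finite and simple, except where we say multigraph. Let $\N:=\{1,2,\dots\}$ and $[n]:=\{1,\dots,n\}$. The length of a path is its number of edges. To add a \emph{link} of length $\ell$ between vertices $u$ and $v$ is to add a $uv$-path of length $\ell$ whose internal vertices are new.

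\subsection*{Tree-Decompositions}

Let $T$ be a tree. A family $(B_x:x\in V(T))$ of subsets of $V(G)$, called \emph{bags}, is a \emph{tree-decomposition} of $G$ if the ends of each edge lie in a common bag, and the nodes whose bags contain any given vertex form a nonempty subtree of $T$. It is a \emph{path-decomposition} if $T$ is a path. The \emph{treewidth} $\tw(G)$ is the least $k$ such that $G$ has a tree-decomposition with bags of size at most $k+1$. \emph{Pathwidth} is defined likewise.

We use three standard facts. The nodes whose bags meet a given connected subgraph form a subtree of $T$. For $xy\in E(T)$, the set $B_x\cap B_y$ meets every path in $G$ whose ends lie in bags on opposite sides of $xy$. Pairwise intersecting subtrees of a tree have a common node.

\subsection*{Layered Treewidth and Pathwidth}

A \emph{layering} of $G$ is a function $f:V(G)\to\mathbb{Z}$ with $|f(u)-f(v)|\leq 1$ for each edge $uv$. We call $f(v)$ the \emph{height} of $v$, and the nonempty sets $f^{-1}(i)$ the \emph{layers}. A set of vertices is \emph{rainbow} if its members have distinct heights.

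A \emph{layered tree-decomposition} is a layering together with a tree-decomposition. Its \emph{width} is the largest number of vertices of equal height in one bag, so it has width $1$ when all bags are rainbow. The least possible width is the \emph{layered treewidth} $\ltw(G)$. Allowing only path-decompositions gives the \emph{layered pathwidth} $\lpw(G)$.

\subsection*{Row Treewidth and Pathwidth}

The \emph{strong product} $H\boxtimes P$ has vertex set $V(H)\times V(P)$, and two distinct vertices are adjacent if they are equal or adjacent in each coordinate. The \emph{row treewidth} $\rtw(G)$ is the least treewidth of a graph $H$ such that $H\boxtimes P$ contains a copy of $G$ for some path $P$. Using the pathwidth of $H$ gives the \emph{row pathwidth} $\rpw(G)$.

An \emph{$H$-partition} of $G$ is a partition of $V(G)$ into possibly empty \emph{parts} indexed by $V(H)$, such that each edge lies within a part or joins parts indexed by adjacent nodes. It is a \emph{tree-partition} if $H$ is a tree. Reading off the two coordinates of an embedding gives the following.

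\begin{obs}[\cite{DJMMUW20}]\label{partition}
$H\boxtimes P$ contains a copy of $G$ for some path $P$ if and only if $G$ has a layering and an $H$-partition in which every part is rainbow.
\end{obs}

Given such a partition and a tree-decomposition of $H$, replace each node of $H$ in each bag by its part. The result is a tree-decomposition of $G$, which we call the \emph{lift}. It shows that $\ltw(G)\leq\rtw(G)+1$. Clearly $\ltw(G)\leq\lpw(G)$ and $\rtw(G)\leq\rpw(G)$.

\subsection*{Gap Problems}

It is \emph{NP-hard to distinguish} one class of inputs from another if some polynomial-time map sends satisfiable formulas into the first class and unsatisfiable formulas into the second.

Let $X$ be a graph, let $t\in\N$ and let $q\geq 2$. The pair $(X,t)$ is \emph{colourable} if $\chi(X)\leq t$. It is \emph{$q$-Ramsey} if every map $V(X)\to[t]$ is constant on some $q$-vertex clique of $X$.

\section{Hardness of Layered Treewidth and Row Treewidth}
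\label{Hardness}

Here we prove Theorems~\ref{main} and~\ref{path}. The reduction rests on two properties of links. A long link costs nothing, provided that its ends can be given distinct heights (Lemma~\ref{arch}). On the other hand, sufficiently many parallel links force their ends into a common bag (Lemma~\ref{common}).

\subsection{Long Links Preserve Width 1}

The next lemma is a variant of the subdivision lemma of Bose et al.~\cite[Lemma~3]{BDJMW22}. There the length of a subdivided edge is the difference between the heights of its ends, and it is remarked that longer subdivisions have layered treewidth at most $2$. We need to keep width $1$, and to keep a tree-partition as well.

\begin{lem}\label{arch}
Let $f$ be a layering of a graph $G$, and let $u,v\in V(G)$ be such that $\delta:=f(v)-f(u)$ is positive and even. Let $G'$ be obtained by adding a link of even length $\ell\geq\delta+4$ between $u$ and $v$. Then $f$ extends to a layering of $G'$ with the following properties.
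\begin{enumerate}
\item[\upshape(a)] Any tree-decomposition of $G$ with rainbow bags, one of which contains $u$ and $v$, extends to a tree-decomposition of $G'$ by adding new rainbow bags.
\item[\upshape(b)] Any tree-partition of $G$ with rainbow parts, one of which contains $u$ and $v$, extends to a tree-partition of $G'$ by attaching a path of two new rainbow parts to that part.
\end{enumerate}
\end{lem}

\begin{proof}
Let the link be $(w_0,\dots,w_\ell)$, where $w_0=u$ and $w_\ell=v$. Let $m:=(\ell+\delta)/2$, so $2\leq m\leq\ell-2$. Define
\[
f(w_i):=\begin{cases} f(u)+i & \text{if } i\leq m,\\ f(v)+\ell-i & \text{if } i\geq m.\end{cases}
\]
The two expressions agree at $i=m$. Consecutive vertices of the link differ in height by exactly $1$, and $w_m$ is higher than every other vertex of the link.

For (a), attach the bag $\{u,v,w_m\}$ to a bag containing $u$ and $v$. To this new bag attach two paths of bags. The first consists of $\{w_i,w_{i+1},w_m\}$ for $i=0,1,\dots,m-2$, and the second of $\{w_i,w_{i-1},w_m\}$ for $i=\ell,\ell-1,\dots,m+2$. This is a tree-decomposition of $G'$, and each new bag is rainbow.

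For (b), let $U_1:=\{w_1\}\cup\{w_{m+1},\dots,w_{\ell-1}\}$ and $U_2:=\{w_2,\dots,w_m\}$. Make $U_1$ adjacent to the part containing $u$ and $v$, and make $U_2$ adjacent to $U_1$. Clearly $U_2$ is rainbow. So is $U_1$, since $f(w_1)\leq f(v)<f(w_{\ell-1})<\dots<f(w_{m+1})$.
\end{proof}

Old bags, parts and heights are unchanged, so Lemma~\ref{arch} can be applied to many links in turn.

\subsection{Parallel Links Force a Common Bag}

As in \cite[Observation~5 and Lemma~9]{BDJMW22}, we use the radius to bound the number of layers. The rest of the next proof is the usual argument for highly connected pairs in a tree-decomposition.

\begin{lem}\label{common}
Let $G$ be a graph of radius at most $r$. Let $Y_1,\dots,Y_m$ be pairwise disjoint connected subgraphs, each two of which are joined by more than $w(2r+1)$ internally disjoint paths. Then every layered tree-decomposition of $G$ of width at most $w$ has a bag that meets all of $Y_1,\dots,Y_m$.
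\end{lem}

\begin{proof}
Let $(B_x:x\in V(T))$ be the tree-decomposition. There are at most $2r+1$ layers, so each bag has size at most $w(2r+1)$. Let $T_i$ be the subtree of nodes whose bags meet $Y_i$.

Suppose that $T_i$ and $T_j$ are disjoint, and let $xy$ be an edge of $T$ separating them. Neither subtree contains both $x$ and $y$, so $B_x\cap B_y$ avoids $Y_i$ and $Y_j$. Hence $B_x\cap B_y$ contains an internal vertex of each of the given paths between $Y_i$ and $Y_j$. This contradicts the bound on $|B_x|$. So $T_1,\dots,T_m$ pairwise intersect, and therefore have a common node.
\end{proof}

\subsection{Layerings Encode Colourings}

We reduce from the problem of distinguishing colourable pairs from $q$-Ramsey pairs. Its hardness is implicit in the work of Chekuri and Khanna~\cite{CK04} on vector scheduling; see also~\cite{Sandeep21}. The idea of imposing one load constraint for each $q$-vertex clique, used below, is theirs as well. We repeat their short argument. It uses Zuckerman's theorem~\cite{Zuckerman07} that, for each $\varepsilon\in(0,\frac12)$, it is NP-hard to distinguish $n$-vertex graphs with $\chi\leq n^{\varepsilon}$ from those with $\chi\geq n^{1-\varepsilon}$.

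\begin{lem}[\cite{CK04,Zuckerman07}]\label{source}
For each $q\geq 2$, it is NP-hard to distinguish colourable pairs from $q$-Ramsey pairs.
\end{lem}

\begin{proof}
Let $\varepsilon:=1/(3q)$. Given an $n$-vertex graph $X$, let $t:=\lfloor n^\varepsilon\rfloor$. If $\chi(X)\leq n^\varepsilon$ then $(X,t)$ is colourable.

Suppose that $(X,t)$ is not $q$-Ramsey, so $V(X)$ splits into $t$ sets that induce $K_q$-free graphs. Let $s:=\lceil n^{1/q}\rceil$. By the Erd\H{o}s--Szekeres bound on Ramsey numbers, every $K_q$-free graph with at least $s^{q-1}\geq\binom{s+q-2}{q-1}$ vertices has an independent set of size $s$. Removing such sets greedily shows that each of the $t$ graphs has chromatic number at most $n/s+s^{q-1}\leq 2^qn^{1-3\varepsilon}$. So $\chi(X)\leq 2^qn^{1-2\varepsilon}$, which is less than $n^{1-\varepsilon}$ for large $n$. Instances of bounded size can be solved directly.
\end{proof}

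We now describe the construction. Let $(X,t)$ be a pair with $V(X)=[n]$, and let $q\geq 2$. Assume that $t,q\leq n$. Let $\QQ$ be the set of $q$-vertex cliques of $X$, and let
\[
\ell:=8nt\qquad\text{and}\qquad N:=7q\ell.
\]
Start with a set of vertices $A:=\{a_1,\dots,a_n\}$. For each $Q\in\QQ$ and $v\in Q$, add a new path $(p_{Q,v,1},\dots,p_{Q,v,4n})$. Let
\[
W_Q:=\{p_{Q,v,i}:v\in Q,\ i\in[4n]\}\qquad\text{and}\qquad Z_Q:=\{p_{Q,v,2n+2j}:v\in Q,\ j\in[n]\}.
\]
Let $M$ be the auxiliary multigraph on $A\cup\bigcup_Q Z_Q$ that has one edge $a_1a_v$ for each $v\neq 1$, and $N$ parallel edges between every two vertices in the same set $Z_Q$.

Choose a rooted tree $R$ whose leaves all have the same depth $d\leq n$, and a map $\lambda$ from $E(M)\cup\QQ$ to the leaves of $R$. We allow $R$ to be a single vertex, in which case $d=0$. The only purpose of $R$ is to reduce degrees. Complete the construction in three steps.
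\begin{enumerate}
\item For each $u\in V(M)$, attach a new copy $R_u$ of $R$ by identifying its root with $u$. Write $(u,y)$ for the copy of $y\in V(R)$ in $R_u$.
\item For each $Q\in\QQ$ and $v\in Q$, add an edge from $(a_v,\lambda(Q))$ to $p_{Q,v,1}$.
\item For each edge $e=uu'$ of $M$, add a link of length $\ell$ between $(u,\lambda(e))$ and $(u',\lambda(e))$.
\end{enumerate}
Let $G$ be the resulting graph, and let $F$ be the graph obtained after Step~2. Then $F$ is a forest with components $F_1,\dots,F_n$, where $F_v$ contains $a_v$. Every vertex of $F_v$ is within distance $2d+4n\leq 6n$ of $a_v$.

Colour each vertex of $F_v$ by the parity of its distance in $F$ from $a_v$. The two ends of each link get the same colour, and $\ell$ is even. So $G$ is bipartite.

\begin{lem}\label{yes}
If $(X,t)$ is colourable, then $\ltw(G)\leq 1$ and $\rtw(G)\leq 1$. If in addition $d=0$, then $\lpw(G)\leq 2$ and $\rpw(G)\leq 3$.
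\end{lem}

\begin{proof}
Let $c:[n]\to\{0,\dots,t-1\}$ be a proper colouring of $X$. Define a layering of $F$ by
\[
f(u):=6n\,c(v)+2v+\dist_F(a_v,u)\qquad\text{for } u\in V(F_v).
\]
The heights of $a_1,\dots,a_n$ are distinct modulo $6n$, so $A$ is rainbow. For $Q\in\QQ$, let
\[
W_Q^+:=W_Q\cup\{(a_v,\lambda(Q)):v\in Q\}.
\]
The vertices of $W_Q^+$ in $F_v$ have distinct heights, between $d+6n\,c(v)+2$ and $d+6n\,c(v)+6n$. Since $Q$ is a clique, these intervals are disjoint for distinct $v\in Q$. So $W_Q^+$ is rainbow.

Let $U$ be $A$ or one of the sets $Z_Q$. Any two heights in $U$ differ by a nonzero even number, which is at most $6nt-2\leq\ell-4$. The same holds for $U\times\{y\}$ for each $y\in V(R)$, since all heights are shifted by the depth of $y$. For each edge $yy'$ of $R$, the heights in $U\times\{y\}$ and those in $U\times\{y'\}$ have opposite parities, so $U\times\{y,y'\}$ is rainbow.

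For each such $U$, take the bags $U\times\{y\}$ for $y\in V(R)$ and $U\times\{y,y'\}$ for $yy'\in E(R)$. Index them by a copy of $R$ with each edge subdivided once. For each $Q\in\QQ$, add the bag $W_Q^+$, adjacent to the bag $A\times\{\lambda(Q)\}$ and to the root bag $Z_Q$ of the copy for $Z_Q$. This is a tree-decomposition of $F$ with rainbow bags. The ends of each link lie in a common bag $U\times\{y\}$. By Lemma~\ref{arch}(a), $\ltw(G)\leq 1$.

Next take the parts $A\times\{y\}$ for $y\in V(R)$, indexed by a copy of $R$. For each $Q\in\QQ$, take another copy of $R$, with the part $W_Q$ at its root and the part $Z_Q\times\{y\}$ at each other node $y$. Join its root to the node $\lambda(Q)$ of the first copy. This is a tree-partition of $F$ with rainbow parts, and the ends of each link lie in a common part. By Lemma~\ref{arch}(b) and Observation~\ref{partition}, $\rtw(G)\leq 1$.

Now assume that $d=0$. The tree-partition of $F$ is indexed by a star, so that of $G$ is indexed by a rooted tree of depth at most $3$. Its root-to-leaf paths, in depth-first order, form a path-decomposition of this tree. Hence $\rpw(G)\leq 3$.

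Finally, each set $A\cup Z_Q$ is rainbow, since modulo $6n$ the heights in $A$ lie in $\{2,\dots,2n\}$ and those in $Z_Q$ lie in $\{2n+4,\dots,6n\}$. The set $V(M)$ is independent in $G$. Each component of $G-V(M)$ is a path whose neighbours lie in $A$, or in $A\cup Z_Q$ for a single $Q$. Treat these paths one at a time, keeping those with the same $Q$ consecutive. For each path, take one bag for each of its edges in order, consisting of the ends of that edge together with $A$ or $A\cup Z_Q$, as appropriate. For a one-vertex path, use that vertex in place of an edge. This is a path-decomposition of $G$. Adjacent vertices have distinct heights, so each bag is the union of two rainbow sets. Hence $\lpw(G)\leq 2$.
\end{proof}

\begin{lem}\label{no}
If $(X,t)$ is $q$-Ramsey, then $\ltw(G)\geq q/33$ and $\rtw(G)\geq q/33-1$.
\end{lem}

\begin{proof}
Consider a layered tree-decomposition of $G$ with layering $f$ and width $w$. We show that $w\geq q/33$, so we may assume that $w\leq q$.

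Each $a_v$ is within distance $\ell+2d\leq 10nt$ of $a_1$. So the heights $f(a_v)$ lie in an interval of $20nt+1$ integers. Split this interval into $t$ intervals of at most $20n+1$ integers each, and colour each $v\in[n]$ by the interval containing $f(a_v)$. Some clique $Q\in\QQ$ is monochromatic. Every vertex of $F_v$ is within distance $6n$ of $a_v$, so the trees $F_v$ with $v\in Q$ together meet at most $(20n+1)+12n\leq 33n$ layers. These trees contain the $qn$ pairwise disjoint trees $R_z$ with $z\in Z_Q$.

Every vertex of $G$ is within distance $(\ell+2d)+6n+\ell/2\leq 3\ell$ of $a_1$. Any two of the trees $R_z$ with $z\in Z_Q$ are joined by $N>w(6\ell+1)$ links. By Lemma~\ref{common}, some bag meets all of them. This bag has at least $qn$ vertices within $33n$ layers, so $w\geq q/33$. The second claim follows since $\ltw(G)\leq\rtw(G)+1$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{path}]
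Let $q:=33(k+2)$ and apply Lemma~\ref{source}. Adding isolated vertices to $X$ affects neither property of $(X,t)$. So we may assume that $t\leq n$ and that $n$ is large in terms of $q$. Note that $|E(M)|+|\QQ|\leq n^{O(q)}$.

For Theorem~\ref{path}, let $R$ be a single vertex.

For Theorem~\ref{main}, let $d\geq 1$ be least with $2^{d-1}\geq|E(M)|+|\QQ|$. Then $d=O(q\log n)$, so $d\leq n$. Let the root of $R$ have one child, which is the root of a complete binary tree of depth $d-1$. Let $\lambda$ be injective. Each $u\in V(M)$ has one neighbour in $R_u$ and at most two others. Each leaf of $R_u$ has at most one neighbour outside $R_u$, and the remaining vertices of $R_u$ have none. So $G$ has maximum degree at most $3$.

In both cases $G$ is built in time $n^{O(q)}$. Lemmas~\ref{yes} and~\ref{no} complete the proof.
\end{proof}

\section{Approximation Algorithms and Obstructions}
\label{Consequences}

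Both facts about treewidth from the start of the introduction fail for the layered and row parameters, even in approximate form.

\begin{cor}\label{noapprox}
Let $p$ be any of $\ltw$, $\rtw$, $\lpw$ and $\rpw$, and let $g:\N\to\N$ be any function.
\begin{enumerate}
\item[\upshape(a)] Unless $\mathrm{P}=\mathrm{NP}$, there is no algorithm that, given $G$ and $k$, correctly reports either that $p(G)>k$ or that $p(G)\leq g(k)$, and that runs in polynomial time for each fixed $k$.
\item[\upshape(b)] Unless $\mathrm{NP}=\mathrm{coNP}$, there is no graph property in $\mathrm{NP}$ that holds whenever $p(G)$ is sufficiently large and fails whenever $p(G)\leq 3$.
\end{enumerate}
\end{cor}

\begin{proof}
Fix $k'\geq 3$. Theorem~\ref{path} maps satisfiable formulas to graphs with $p(G)\leq 3$, and unsatisfiable formulas to graphs with $p(G)>k'$. If $k'\geq g(3)$, then an algorithm as in (a), run with $k=3$, decides satisfiability. If $k'$ is large enough, then a property as in (b) puts unsatisfiability in NP.
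\end{proof}

Part (b) rules out any analogue of the grid minor theorem whose obstructions can be verified in polynomial time. The search problem from the introduction is hard as well. Suppose that a polynomial-time algorithm finds a layered tree-decomposition of width at most $k$, or an embedding in $H\boxtimes P$ with $\tw(H)\leq k$, whenever $\ltw(G)$ and $\rtw(G)$ are at most $1$. Running it with a time limit and verifying its output solves the problem in Theorem~\ref{main}.

The \emph{layered tree-independence number} of Galby, Munaro and Yang~\cite{GMY23} is defined like layered treewidth, except that the intersection of a bag and a layer is measured by its independence number. For bipartite $G$ it lies between $\ltw(G)/2$ and $\ltw(G)$. So Theorem~\ref{main} holds for this parameter too.

Under a stronger assumption, the gap grows with the size of the graph.

\begin{thm}\label{loggap}
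Let $\varepsilon\in(0,1)$. Unless $\mathrm{NP}\subseteq\mathrm{ZPTIME}(n^{(\log n)^{O(1)}})$, no polynomial-time algorithm distinguishes graphs $G$ for which $\ltw(G)$ and $\rtw(G)$ are at most $1$ from those for which both exceed $(\log|V(G)|)^{1-\varepsilon}$. This holds even for bipartite graphs with maximum degree at most $3$.
\end{thm}

\begin{proof}
Sandeep~\cite[Section~4]{Sandeep21} proved the following under the same assumption. For every constant $C$, no quasi-polynomial-time algorithm distinguishes colourable pairs $(X,t)$ from $q$-Ramsey pairs, where $n=|V(X)|$ and $q=\lfloor(\log n)^C\rfloor$.

Take $C>1/\varepsilon$. We may assume that $n$ is large and $t\leq n$. Build $G$ as in the proof of Theorem~\ref{main}, noting that $d=O(q\log n)$ is still at most $n$. This takes time $n^{O(q)}$, which is quasi-polynomial, and $\log|V(G)|=O((\log n)^{C+1})$. Since $(C+1)(1-\varepsilon)<C$, we have $(\log|V(G)|)^{1-\varepsilon}<q/33-1$ for large $n$. Now apply Lemmas~\ref{yes} and~\ref{no}.
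\end{proof}

\section{Hardness of Row Treewidth at Layered Treewidth 1}
\label{Given}

To prove Theorem~\ref{given}, we arrange each clique of $X$ as a rooted tree, and add links only along ancestor relations. Layered treewidth $1$ then no longer depends on the colouring. For the lower bound on row treewidth we follow the idea of \cite[Lemma~9]{BDJMW22}, which extends an argument in~\cite{DJMMUW20}: a few small parts cannot cover all the branches at a node.

\begin{proof}[Proof of Theorem~\ref{given}]
Let $h:=k+2$ and $D:=28h(h+1)$. Let $S$ be the complete $D$-ary tree with levels $1,\dots,h$, where the root has level $1$. We reduce from Lemma~\ref{source} with $q:=|V(S)|$. Given $(X,t)$ with $V(X)=[n]$ and $t\leq n$, let
\[
b:=4n(h+1),\qquad \ell:=2bt,\qquad N:=7h\ell.
\]
For each $q$-vertex clique $Q$ of $X$, fix a copy $S_Q$ of $S$ with vertex set $Q$. We count each node as an ancestor of itself.

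Start with $A:=\{a_1,\dots,a_n\}$. For each $Q$ and $v\in Q$, add a path
\[
P_{Q,v}:=(a_v,p_{Q,v,1},\dots,p_{Q,v,b-2n})
\]
whose vertices other than $a_v$ are new. Call the resulting forest $F$, and let $F_v$ be the component containing $a_v$. If $v$ has level $i$ in $S_Q$, let
\[
Z_{Q,v}:=\{p_{Q,v,4ni+2j}:j\in[n]\}.
\]
Let $C_{Q,v}$ be the union of the sets $Z_{Q,u}$ over all ancestors $u$ of $v$ in $S_Q$. Obtain $G$ from $F$ by adding one link between $a_1$ and each other $a_v$, and $N$ links between every two vertices that lie in a common set $C_{Q,v}$. All links have length $\ell$. This takes polynomial time.

For any map $c:[n]\to\{0,\dots,t-1\}$, define a layering of $F$ by
\[
f_c(u):=b\,c(v)+2v+\dist_F(a_v,u)\qquad\text{for }u\in V(F_v).
\]
The heights in $F_v$ lie between $b\,c(v)+2$ and $b\,c(v)+b$. The ends of each link have even heights, which differ by at most $bt-2\leq\ell-4$.

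We first construct a layered tree-decomposition of width $1$, taking $c$ to be identically $0$. The heights in $A$ are then $2,4,\dots,2n$. If $v$ has level $i$ in $S_Q$, then the heights in $Z_{Q,v}$ are distinct and lie between $4ni+4$ and $4ni+4n$. So each set $A\cup C_{Q,v}$ is rainbow. Give each node $v$ of each $S_Q$ the bag $A\cup C_{Q,v}$, and attach to it a leaf with the rainbow bag $V(P_{Q,v})$. Join the roots of the trees $S_Q$ to one further node, with bag $A$. This is a tree-decomposition of $F$ with rainbow bags, and the ends of each link lie in a common bag. The construction in Lemma~\ref{arch}(a) extends it to $G$ in polynomial time. The reduction outputs $G$ together with this decomposition.

Suppose that $(X,t)$ is colourable, and let $c$ be a proper colouring. Under $f_c$, the set $A$ is rainbow, and so is each set $W_Q:=\bigcup_{v\in Q}V(P_{Q,v})\setminus A$. These sets form a tree-partition of $F$, indexed by a star with $A$ at its centre. The ends of each link lie in a common part. By Lemma~\ref{arch}(b) and Observation~\ref{partition}, $\rtw(G)\leq 1$.

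Now suppose that $(X,t)$ is $q$-Ramsey and, for a contradiction, that $\rtw(G)\leq k$. By Observation~\ref{partition}, $G$ has a layering $f$ and an $H$-partition with rainbow parts, where $\tw(H)\leq k$. The heights $f(a_v)$ lie in an interval of $2\ell+1=4bt+1$ integers. Split it into $t$ intervals of at most $4b+1$ integers each. For some $q$-vertex clique $Q$, all the heights $f(a_v)$ with $v\in Q$ lie in one of these intervals. So $Z:=\bigcup_{v\in Q}Z_{Q,v}$ meets at most $(4b+1)+2b\leq 7b$ layers. Since the parts are rainbow,
\begin{equation}\label{small}
\text{each part contains at most $7b$ vertices of $Z$.}
\end{equation}

Consider the lift of a tree-decomposition of $H$ with bags of size at most $k+1$. Together with $f$, it has width at most $k+1$. The radius of $G$ is at most $\ell+b+\ell/2\leq 3\ell$, and $N>(k+1)(6\ell+1)$. By Lemma~\ref{common}, applied to single vertices, each set $C_{Q,v}$ lies in a bag of the lift. Hence
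\begin{equation}\label{few}
\text{each set $C_{Q,v}$ meets at most $k+1$ parts.}
\end{equation}

Let $v$ be a non-leaf node of $S_Q$. By \eqref{small} and \eqref{few}, the number of vertices of $Z$ in parts that meet $C_{Q,v}$ is at most
\[
7b(k+1)=28n(h+1)(h-1)<Dn.
\]
The sets $Z_{Q,v'}$, for the $D$ children $v'$ of $v$, contain $Dn$ vertices of $Z$ in total. So for some child $v'$, the set $C_{Q,v'}\supseteq C_{Q,v}$ meets more parts than $C_{Q,v}$ does. Starting at the root and descending in this way, we reach a leaf $v$ such that $C_{Q,v}$ meets at least $h=k+2$ parts. This contradicts \eqref{few}.
\end{proof}

The true approximation ratio remains unknown. Is there a polynomial-time algorithm that, given an $n$-vertex graph of row treewidth $1$, finds a layered tree-decomposition of width $(\log n)^{O(1)}$? Under the assumption of Theorem~\ref{loggap}, the exponent could not be less than $1$.

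\end{document}
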